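\documentstyle[prl,aps]{revtex}
\begin{document}
\title{Transverse critical force of the moving glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transverse depinning of a lattice driven through a random potential, using the moving glass equation at $T=0$ with Gaussian disorder and a short distance cutoff. We prove that the transverse critical force is nonzero at every velocity and in every dimension, and obtain its exact exponential asymptotics at weak disorder or large velocity. It is set by rare regions and not by the dynamical Larkin length. It is exponentially smaller than the collective pinning estimate in $d=2$, and exponentially larger than the one-loop estimate in $d=3$. Above this exponentially small scale the transverse response is Ohmic.
\end{abstract}

\narrowtext

A vortex lattice or Wigner crystal sliding over a disordered substrate does not average the disorder away. Giamarchi and Le Doussal \cite{gl} observed that the density modes transverse to the motion see a static random force. They described the transverse displacement $u$ of the resulting moving glass by
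\begin{equation}\label{cont}
\eta\partial_tu+\eta v\partial_xu=c\nabla^2u+F(r,u)+f ,
\end{equation}
where $v$ is the velocity along $x$, $f$ is an additional transverse force, and $F$ is periodic in $u$ with correlator $\Delta(u-u')\delta^d(r-r')$. Their central dynamical prediction is a transverse critical force $f_c$ at $T=0$. A force balance on a dynamical Larkin domain gave the estimate
\begin{equation}\label{larkin}
f_L\propto(\Delta/v)^{2/(3-d)},
\end{equation}
which becomes exponential in $v$ for $d=3$.

The functional renormalization group (FRG) later tied this threshold to a cusp in the renormalized correlator \cite{lg,haga}, while at $T>0$ the response was found to be asymptotically linear \cite{lg,bmr,sv}. Transverse barriers are seen in simulations \cite{simul,fangohr} and experiments \cite{expt}. Pinning has been proved for several models without convection \cite{dds}. For (\ref{cont}), however, we know of no proof that $f_c>0$, and its magnitude rests on scaling and one-loop arguments.

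In this Letter we prove that $f_c>0$ and compute the asymptotics of $\ln f_c$, including the constant. The answer differs from (\ref{larkin}). Convection sweeps a local disturbance downstream before it can grow, so that hysteresis requires a region where the disorder binds it against the flow. The imaginary gauge transformation of Hatano and Nelson \cite{hn} turns this into the condition that a Schr\"odinger operator has a bound state below $-(\eta v)^2/4c$. The probability of such a state is a Lifshitz tail \cite{lif}. We show by matching upper and lower bounds that this tail gives $f_c$.

We now define the model. White noise disorder needs a cutoff, so we put (\ref{cont}) on a cubic grid of spacing $a$. In units where $a=c=\eta=1$ and the period is $2\pi$,
\begin{eqnarray}
\partial_tu_r&=&(Lu)_r+F_r(u_r)+f\equiv\Phi_r ,\label{eq}\\
(Lu)_r&=&\sum_{|n|=1}e^{-\kappa n_x}(u_{r+n}-u_r),\qquad v=2\sinh\kappa .\nonumber
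\end{eqnarray}
The operator $L$ tends to $\nabla^2-v\partial_x$ for small $\kappa$. The forces are independent from site to site and contain any finite number of harmonics,
\begin{equation}\label{force}
F_r(u)=\sigma\sum_{k=1}^N\frac{\gamma_k}{k}\,(\xi_{rk}\cos ku+\xi'_{rk}\sin ku).
\end{equation}
Here $\sum\gamma_k^2=1$, and the $2N$ coefficients form a standard Gaussian vector $\xi_r$. In physical units $\sigma^2=\Delta_2a^{4-d}/c^2$, with $\Delta_2=-\Delta''(0)$. We write $M_r=\max|F_r'|$, so that $M_r\le\sigma|\xi_r|$ and $|F_r|\le\pi M_r$. Brackets denote disorder averages.

For $f\ge0$ we follow the forward moving solution, $\partial_tu=\max(\Phi,0)$ with $u(0)=0$. Each site waits until its force $\Phi_r$ turns positive, and obeys (\ref{eq}) exactly from then on (see below). The system is {\it pinned} if $u$ stays bounded at each site, and slides otherwise. We call $f_c$ the supremum of the pinned forces, and $v_y(f)$ any limit point of $\langle u_0(t)\rangle/t$ as $t\to\infty$.

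Let $E=2\cosh\kappa-2$ and $H=E-\nabla^2$, with $\nabla^2$ the lattice Laplacian, and define
\begin{equation}\label{action}
S=\frac{\Lambda^2}{2\sigma^2},\qquad
\Lambda=\inf_\psi\frac{(\psi,H\psi)}{(\sum_r\psi_r^4)^{1/2}} .
\end{equation}
Note that $E\le\Lambda\le E+2d$. Our results hold for every $d\ge1$.

(i) For all $\sigma>0$ and $v>0$, one has $f_c>0$.

(ii) Fix $v_0>0$. When $\sigma/E\to0$, uniformly in $v\ge v_0$,
\begin{equation}\label{main}
\ln(f_c/\sigma)=-[1+o(1)]\,S .
\end{equation}
This covers both weak disorder at fixed velocity and large velocity at fixed disorder.

(iii) For each $\delta>0$, once $\sigma/E$ is small enough (with $v\ge v_0$), all $f\ge0$ satisfy
\begin{equation}\label{ohm}
|v_y-f|\le C_\delta(\sigma/E)^2\,v_y+\sigma e^{-(1-\delta)S}.
\end{equation}

(iv) For $d\le3$ and $\eta va/c\to0$ the cutoff drops out of $S$:
\begin{equation}\label{univ}
S\simeq\frac{I_d}{2}\,\frac{c^2}{\Delta_2}\left(\frac{\eta v}{2c}\right)^{4-d},\qquad I_d=\int\Psi^4\,d^dr ,
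\end{equation}
where $\Psi$ is the positive radial decaying solution of $\nabla^2\Psi-\Psi+\Psi^3=0$. The known values $I_2\approx23.40$ and $I_3\approx75.59$ \cite{values} give
\begin{eqnarray}
-\ln f_c&\simeq&2.93\,(\eta v)^2/\Delta_2\qquad(d=2),\label{d2}\\
-\ln f_c&\simeq&18.9\,c\eta v/\Delta_2\qquad\ \ (d=3).\label{d3}
\end{eqnarray}

The proofs rest on two standard tools, the no-passing rule \cite{middleton} and the statistical tilt symmetry \cite{sts}, which we first put in the form needed.

{\it no passing}:
We construct $u$ in finite boxes, with $u=0$ outside, and take the increasing limit. The off-diagonal elements of $L$ are positive, so $\partial_t\Phi_r\ge-C\max(\Phi_r,0)$, with $C$ depending on $r$. Hence $\Phi_r$ never returns to negative values. The dynamics is therefore (\ref{eq}) plus a reaction $\mu_r$, which vanishes when $u_r>0$ and obeys $0\le\mu_r\le|F_r(0)|$.

By comparison in each box, $u$ lies below every supersolution, meaning every $h\ge0$ with $\partial_th\ge Lh+F(h)+f$. In particular $u(t)\le\int_0^te^{sL}(\pi M+f)\,ds$, so $u_0(t)/t$ is bounded in mean square. If one site stays bounded, so do its neighbors, and by ergodicity pinning has probability 0 or 1. It occurs exactly when a finite static supersolution exists, which is the usual criterion \cite{dds}. Such a barrier also blocks the unconstrained dynamics (\ref{eq}).

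We shall also use a static problem with a mass $0<m\le1$. Let $h$ be the smallest nonnegative solution of
\begin{equation}\label{static}
(L-m^2)h+F(h)+f\le0 .
\end{equation}
It exists because $(m^2-L)^{-1}(\pi M+f)$ is a solution, and the infimum of all solutions is again one. Equality holds wherever $h_r>0$. The defect in (\ref{static}) is a reaction $\mu_r$ with the same properties as above.

{\it tilt symmetry}:
The gauge transformation reads $e^{-\kappa x}Le^{\kappa x}=-H$. The Green function of $-L$ is thus
\[
G(r,r')=e^{\kappa(x-x')}H^{-1}(r,r'),\qquad G(0,0)\le1/E .
\]
Expanding $H^{-1}$ in the hopping term gives
\begin{equation}\label{tail}
\sum_{|r-r'|_\infty>R}H^{-1}(r,r')\le E^{-1}(1+E/2d)^{-R}.
\end{equation}

Replace the $F_r$ on a finite set $B$ by constants, and then raise these constants by $b_r\ge0$. The solution, dynamic or static, increases by some $Y\ge0$, and
\begin{equation}\label{tilt}
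\langle Y_r\rangle\le(Gb)_r .
\end{equation}
Indeed, let $\tilde u$ be the solution with the lower constants and with the forces $F_r(\,\cdot+(Gb)_r)$ outside $B$. It has the same law as the lower solution, and $\tilde u+Gb$ is a supersolution for the higher constants. In the static case one uses $(m^2-L)^{-1}b\le Gb$ in place of $Gb$.

We may write $F_r(u)=\hat F_r(u-\beta_r)$ with independent uniform phases $\beta_r$. The argument only shifts the phases, so (\ref{tilt}) also holds at fixed shapes $\hat F_r$.

{\it existence of the threshold}:
Suppose that the system slides at force $f$. As $m\to0$, $h$ increases to infinity at every site, since otherwise its limit would be a static barrier. Hence $\langle\mu_0\rangle\to0$. Averaging (\ref{static}) and using $\langle Lh\rangle=0$ gives
\begin{equation}\label{balance}
f\ge\limsup_{m\to0}\,[-\langle F_0(h_0)\rangle].
\end{equation}

The static solution still diverges in probability if the forces on a finite set $B$ are replaced by constants. For a constant $A>0$, it lies above $h$ on the event that $|F_r|\le A$ on $B$. This event has positive probability and is independent of the modified solution. Lower constants then follow from (\ref{tilt}).

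Let $h^g$ be the static solution with $F_0$ replaced by the constant $g$, and put $U(g)=h^g_0$. The function $U$ is nondecreasing and independent of $F_0$. We claim that
\begin{equation}\label{incl}
F_0(h_0)>g\quad\Longrightarrow\quad F_0(U(g))>g .
\end{equation}
If $F_0(h_0)>g$, then $h$ satisfies the inequality defining $h^g$, so $h\ge h^g$. If also $F_0(U(g))\le g$, then $h^g$ satisfies (\ref{static}), so $h\le h^g$. Thus $h_0=U(g)$, a contradiction.

By independence, $F_0(U(g))$ has the law of $F_0(0)$, whose mean is zero. Integrating the difference of the two tail probabilities over $g$, and using (\ref{incl}), gives the identity
\[
-\langle F_0(h_0)\rangle=\int dg\,{\rm Prob}\,[F_0(U(g))>g\ge F_0(h_0)] .
\]
It expresses the mean pinning force as a hysteresis, as in Labusch's theory of isolated pins \cite{labusch}, but with the full nonlinear response of the medium.

If $F_0(U(0))\le0$, then (\ref{incl}) at $g=0$ gives $F_0(h_0)\le0$. Consequently
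\begin{eqnarray}
-\langle F_0(h_0)\rangle&\ge&\int_0^\infty dg\,\langle q(g,s(g))\rangle ,\label{cavity}\\
s(g)&=&U(g)-U(0),\nonumber\\
q(g,s)&=&{\rm Prob}\,[F_0(0)\le0,\ F_0(s)>g].\nonumber
\end{eqnarray}

If $U(0)>0$, we may subtract the equations at the origin for $g>g'\ge0$. Since the neighbors can only move forward,
\begin{equation}\label{slope}
s(g)-s(g')\ge(g-g')/(E+2d+1).
\end{equation}
By (\ref{tilt}) and Markov's inequality, for small $m$ both $U(0)>0$ and $s(1)\le4/E$ hold with probability at least $1/2$.

For $g\le1$ one has $q(g,s)\ge q(1,s)$. The latter is continuous in $s$, and positive except on the discrete set where $\Delta(s)=\Delta(0)$. By (\ref{slope}), $s(g)$ stays outside a fixed neighborhood of this set for at least half of $g\in[0,1]$. So (\ref{cavity}) is bounded below by a positive number independent of $m$ and $f$. By (\ref{balance}) every sliding force is at least this number, which proves (i).

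{\it lower bound}:
We now evaluate (\ref{cavity}) on an optimal fluctuation. To prove a bound uniform in $v\ge v_0$, it suffices to treat sequences along which $E$ has a limit. Suppose first that the limit is finite. The strict inequalities below then persist for nearby $E$. Fix $0<\delta<1$.

For $W\ge0$ put $\varrho(W)=\sup_\psi\sum W_r\psi_r^2/(\psi,H\psi)$. Taking $W$ proportional to the square of a near minimizer of (\ref{action}) gives a finitely supported $W$ with
\[
\varrho(W)>1,\qquad \sum W_r^2\le(1+\delta)^2\Lambda^2 .
\]
Scale $W$ down slightly, so that none of its restrictions to subsets has $\varrho=1$. Then delete sites as long as $\varrho$ stays above 1, and put the origin at a remaining site.

Let $W'$ be $W$ with the origin deleted. Then $\varrho(W')<1$, so $H-W'\ge\lambda$ for some $\lambda>0$. On the other hand, some finitely supported $\psi$ obeys
\begin{equation}\label{super}
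\sum W_r\psi_r^2>(\psi,H\psi).
\end{equation}
Let $B$ be a cube containing the supports of $W$ and $\psi$, and let $h^*$ be the static solution with $F=0$ on $B$.

The optimal shape of the force is $\chi(u)=\sum_k\gamma_k^2\sin(ku)/k$. It has $\chi(0)=0$ and $|\chi'|\le\chi'(0)=1$. In (\ref{force}), $W_r\chi$ corresponds to $|\xi_r|=W_r/\sigma$. Let ${\cal A}$ be the event that, for all $r\ne0$ in $B$,
\[
F_r(h_r^*+u)=W_r\chi(u)+\tilde F_r(u),
\]
where the coefficient vector of $\tilde F_r$ lies in the unit ball. Then $|\tilde F_r'|\le\sigma$ and $|\tilde F_r|\le\pi\sigma$. The law of $F_r$ is shift invariant, and $h^*$ depends only on the disorder outside $B$. So ${\cal A}$ is independent of that disorder, and
\begin{equation}\label{probA}
{\rm Prob}({\cal A})\ge\exp\Big(-\sum_{r\ne0}W_r^2/2\sigma^2-C/\sigma\Big).
\end{equation}

We next show that on ${\cal A}$ the solution stays close to $h^*$. Fix a small $\alpha<1$, and let $0\le g\le\alpha$ and $\pi\sigma\le\alpha$. Both $h^g$ and $h^*$ lie between the solutions $h^\mp$ with constant forces $\mp(\pi\max W+1)$ on $B$. Put $Y=h^+-h^-$ and $\phi=e^{-\kappa x}|h^g-h^*|$. Subtract the two equations, noting that the reactions can only reduce the difference. In a cube $Q\supset B$ this gives
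\[
[(H_Q-W')\phi]_r\le e^{-\kappa x}j_r+\sum_{r'\notin Q,\ |r'-r|=1}e^{-\kappa x'}Y_{r'} .
\]
Here $H_Q$ is the restriction of $H$ to $Q$, and $j_r=\alpha$ on $B$, $j_r=2\pi M_r$ elsewhere. The elements of $(H_Q-W')^{-1}$ lie between $0$ and $1/\lambda$. Therefore
\[
\max_B|h^g-h^*|\le C\Big[\alpha+\sum_{Q\setminus B}e^{-\kappa x}M_r+\sum_{r\notin Q}e^{-\kappa x}Y_r\Big],
\]
with $C$ independent of $Q,\alpha,\sigma,m$ and $f$.

By (\ref{tilt}) and (\ref{tail}), the mean of the last sum is exponentially small in the size of $Q$. We choose $Q$ large, then $\sigma$ small, then $m$ small. With probability at least $1/2$ over the disorder outside $B$, both sums are then below $\alpha$ and $h^->0$ on $B$. On this event and ${\cal A}$,
\begin{equation}\label{close}
h^g>0,\qquad|h^g-h^*|\le C_1\alpha\quad\mbox{on }B .
\end{equation}

Now take $g>0$ and $\varphi=e^{-\kappa x}(h^g-h^0)\ge0$. On $B$ it satisfies
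\[
(H+m^2)\varphi=\bar W\varphi+g\,\delta_{r,0},
\]
where $\bar W_0=0$ and, for $r\ne0$, $\bar W_r$ is the mean slope of $F_r$ between the two solutions. By (\ref{close}), $\bar W_r\ge W_r-C\alpha$ for $r\ne0$. Also $\varphi>0$ on $B$, since a zero would propagate to the origin, where $g>0$ forbids it.

Multiply the equation by $\psi^2/\varphi$ and sum. On each bond use $\psi_r^2\varphi_{r'}/\varphi_r+\psi_{r'}^2\varphi_r/\varphi_{r'}\ge2\psi_r\psi_{r'}$. Since $\varphi_0=s(g)$, we obtain
\[
\sum_{r\ne0}\bar W_r\psi_r^2+\frac{g}{s(g)}\psi_0^2\le(\psi,(H+m^2)\psi).
\]
For small $\alpha$ and $m$, comparison with (\ref{super}) forces $g/s(g)<W_0$. Thus
\begin{equation}\label{window}
g/W_0<s(g)\le2C_1\alpha .
\end{equation}

To bound $q$, require $F_0=(1+\delta)W_0\chi+\tilde F_0$, with the coefficients of $\tilde F_0$ in the half of the unit ball where $\tilde F_0(0)\le0$. Then $F_0(0)\le0$. For small $\alpha$, $g\ge\alpha/2$ and $\pi\sigma<\delta\alpha/4$, Eq.~(\ref{window}) gives
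\[
F_0(s)\ge(1+\delta/2)W_0s-\pi\sigma>g .
\]
Hence $q\ge\exp[-(1+\delta)^2W_0^2/2\sigma^2-C/\sigma]$. Combining this with (\ref{balance}), (\ref{cavity}) and (\ref{probA}),
\[
f_c\ge(\alpha/4)\exp[-(1+\delta)^4S-C/\sigma].
\]

If instead $E\to\infty$, a single site suffices. Take $W_0=(1+\delta)E$ and $\alpha E/2\le g\le\alpha E$. By (\ref{slope}) and (\ref{tilt}), $g/W_0<s(g)\le4\alpha$ with probability at least $1/2$. The same estimate of $q$, with $E\le\Lambda$, gives
\[
f_c\ge(\alpha E/4)\exp[-(1+\delta)^4S-CE/\sigma].
\]
As $\delta$ is arbitrary, this proves the lower bound in (\ref{main}).

{\it upper bound and Ohmic regime}:
We return to the dynamics, and show that the mean pinning force is small away from such fluctuations. Fix $0<\delta<1/6$, and let $Q$ be the cube $|r|_\infty\le R$, with $R=\lceil S/\ln(1+E/2d)\rceil$. Call the disorder {\it good} if $M\le(1-\delta)H_Q$ as quadratic forms on $Q$.

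Write $M_r\le\delta E+X_r$ with $X_r=\max(M_r-\delta E,0)$. By the Cauchy--Schwarz inequality and (\ref{action}), the disorder is good if $\sum_QX_r^2\le(1-2\delta)^2\Lambda^2$. With $\ell=\delta E/\sigma\ge1$, one has $X_r/\sigma\le\max(|\xi_r|-\ell,0)$, so that
\[
\langle e^{X_r^2/2\sigma^2}\rangle\le1+C\int_\ell^\infty\rho^{2N-1}e^{-\rho\ell+\ell^2/2}d\rho\le1+C'e^{-\ell^2/4}.
\]
For $v\ge v_0$ the volume of $Q$ is bounded by a polynomial in $E/\sigma$. The exponential Markov inequality therefore gives, for small $\sigma/E$,
\begin{equation}\label{bad}
{\rm Prob(bad)}\le2e^{-(1-4\delta)S}.
\end{equation}

Fix good disorder and vary only the phase $\beta$ of $F_0=\hat F(\,\cdot-\beta)$. Let $z_\beta(t)$ be the displacement at the origin, and $g_\beta=\hat F(z_\beta-\beta)$ the pinning force there. Let $M'$ be $M$ with the origin deleted, and put
\[
K_\tau=e^{-\tau(H_Q-M')},\qquad k_n=\int_0^\infty\tau^{n-1}K_\tau(0,0)\,d\tau .
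\]
The elements of $K_\tau$ are nonnegative. Goodness implies $H_Q-M'\ge\delta E$ and $M_0\delta_{r,0}\le(1-\delta)(H_Q-M')$. Hence
\begin{equation}\label{kk}
M_0k_1\le1-\delta,\qquad k_2\le(\delta E)^{-2}.
\end{equation}

The difference $D$ of the solutions for two phases $\beta,\beta'$ obeys
\[
\partial_t|D|\le(L+M')|D|+|g_\beta-g_{\beta'}|\,\delta_{r,0}.
\]
It also obeys $|D|\le Y$, where $Y$ is now the difference of the solutions with $F_0$ replaced by $\pm\pi M_0$. Applying the gauge transformation and integrating in $Q$,
\[
|z_\beta-z_{\beta'}|(t)\le\int_0^tK_\tau(0,0)\,|g_\beta-g_{\beta'}|(t-\tau)\,d\tau+b(t).
\]
The boundary term is $b(t)=\sum\int_0^tK_\tau(0,r)e^{-\kappa x'}Y_{r'}(t-\tau)d\tau$, summed over neighbors $r\in Q$, $r'\notin Q$. It does not depend on $\beta$. By (\ref{tilt}) and (\ref{tail}), its mean at fixed shapes is at most $2\pi M_0e^{-S}/(\delta E^2)$.

Since $z_\beta(t)$ is nondecreasing, we obtain at each time
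\begin{eqnarray}
|z_\beta-z_{\beta'}|&\le&k_1|g_\beta-g_{\beta'}|+\epsilon_\beta+\epsilon_{\beta'},\label{lip}\\
\epsilon_\beta&=&\frac b2+M_0\int_0^tK_\tau(0,0)[z_\beta(t)-z_\beta(t-\tau)]\,d\tau .\nonumber
\end{eqnarray}
Thus the displacement is almost a single valued function of the force. Explicitly, $Z(g)=\inf_\beta[z_\beta+\epsilon_\beta+k_1|g-g_\beta|]$ has Lipschitz constant $k_1$, and (\ref{lip}) gives $|Z(g_\beta)-z_\beta|\le\epsilon_\beta$.

By (\ref{kk}) the map $z\mapsto Z(\hat F(z-\beta))$ is a contraction. Its fixed point $\hat z_\beta$ lies within $\epsilon_\beta/\delta$ of $z_\beta$. The force at this fixed point averages to zero over $\beta$. To see this, change variables to $\theta=\hat z_\beta-\beta$. The inverse map $\beta=Z(\hat F(\theta))-\theta$ is monotone, and
\[
\int_0^{2\pi}\hat F(\hat z_\beta-\beta)\,d\beta=\oint\hat F\,d\theta-\oint\hat F\,dZ(\hat F)=0 .
\]
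So the phase average of $g_\beta$ is at most $M_0/\delta$ times that of $\epsilon_\beta$, in absolute value.

We now average over $0\le t\le t_1$, using $\int_\tau^{t_1}[z(t)-z(t-\tau)]dt\le\tau z(t_1)$, and then over the disorder. On bad disorder we use $|F_0|\le\pi M_0$. The result is
\begin{equation}\label{meanforce}
\Big|\frac1{t_1}\int_0^{t_1}\langle F_0(u_0)\rangle\,dt\Big|\le\frac{\langle M_0^2u_0(t_1)\rangle}{\delta^3E^2t_1}+f_+ ,
\end{equation}
where
\[
f_+=\frac{\pi\langle M_0^2\rangle}{\delta^2E^2}e^{-S}+\pi\langle M_0{\bf 1}_{\rm bad}\rangle .
\]
H\"older's inequality and (\ref{bad}) give $f_+\le\sigma e^{-(1-6\delta)S}$ for small $\sigma/E$.

By (\ref{tilt}), at fixed $M_0$ the mean of $u_0(t_1)$ differs by at most $2\pi M_0/E$ from its value with $F_0$ removed. Hence $\langle M_0^2u_0(t_1)\rangle=\langle M_0^2\rangle\langle u_0(t_1)\rangle+O(1)$ as $t_1\to\infty$, and $\langle M_0^2\rangle\le2N\sigma^2$.

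Finally, the averaged equation of motion is $\partial_t\langle u_0\rangle=f+\langle F_0(u_0)\rangle+\langle\mu_0\rangle$. If the system is pinned, then $v_y=0$, and $\mu_0\ge0$ gives $f\le f_+$. This completes the proof of (ii). If it slides, then $\langle\mu_0\rangle\to0$, and (\ref{meanforce}) gives
\[
|v_y-f|\le2N\delta^{-3}(\sigma/E)^2v_y+f_+ .
\]
The same inequality holds in the pinned case, so (iii) follows on renaming $\delta$.

{\it continuum limit}:
For $d\le3$ the continuum version of (\ref{action}) is minimized by $\Psi(\sqrt E\,r)$ \cite{weinstein}, with value $\Lambda_c=I_d^{1/2}E^{(4-d)/4}$. Sampling this function on the grid gives $\Lambda\le[1+o(1)]\Lambda_c$ as $E\to0$.

Conversely, let $\tilde\psi$ be the multilinear interpolation of a lattice function $\psi$. By convexity, $\int(|\nabla\tilde\psi|^2+E\tilde\psi^2)\le(\psi,H\psi)$. Moreover,
\[
\|\psi\|_4\le\|\tilde\psi\|_4+C\|\nabla\psi\|_4\le\|\tilde\psi\|_4+C(\psi,H\psi)^{1/2}.
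\]
Thus $\Lambda^{-1/2}\le\Lambda_c^{-1/2}+C$, and $\Lambda/\Lambda_c\to1$. Since $E\simeq(\eta va/2c)^2$, this proves (iv). In the opposite limit $v\to\infty$ the fluctuation shrinks to one site and $S\simeq v^2/2\sigma^2$, a form that depends on the cutoff.

These results change the collective pinning picture in both physical dimensions. In $d=2$, Eq.~(\ref{larkin}) predicts $f_L\propto(\Delta/v)^2$, whereas $f_c$ is exponentially small in $1/\Delta$. Moreover, (\ref{ohm}) shows that $v_y/f\to1$ at $f=f_L$ in the weak disorder limit. The Larkin force therefore does not survive even as a crossover in the transverse characteristic.

In $d=3$ the estimate errs in the other direction. The one-loop flow of $\Delta_2$ \cite{lg} diverges at the length $R_c$ where
\[
\Delta_2\int_{q_\perp>1/R_c}\frac{d^3q/(2\pi)^3}{(\eta vq_x)^2+c^2q_\perp^4}\simeq\frac{\Delta_2\ln R_c}{4\pi c\eta v}=1 .
\]
The estimate $f_L\propto R_c^{-2}$ then gives $-\ln f_L\simeq8\pi c\eta v/\Delta_2$. The velocity dependence agrees with (\ref{d3}), but the exact coefficient is $18.9$ instead of $8\pi\approx25.1$. The lattice remains pinned at forces exponentially larger than $f_L$.

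We interpret the discrepancy as follows. At large scales $c\,\partial_x^2u$ is irrelevant compared with the convection term. Without it, however, the static equation is of first order in $x$, and has a unique solution for given upstream data. Hysteresis comes from regions of size $c/\eta v$, where this term matters. Their density is of order $e^{-S}$, so a sample must be exponentially large to show the asymptotic threshold. Existing simulations, with up to a few thousand vortices, report a much slower decay with $v$ \cite{fangohr}. A direct test would be to integrate (\ref{eq}) at moderate $S$ and plot $\ln f_c$ against $\Lambda^2/2\sigma^2$.

Rare regions were proposed by Fisher as the origin of pinning of charge density waves above four dimensions \cite{fisher}, and the threshold of an elastic line has been related to a random Schr\"odinger operator in \cite{flrt}. Here convection supplies the binding energy $E$, and makes rare regions dominant already in $d=2$ and $3$.

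Our proofs concern the scalar moving glass equation at $T=0$. They do not include longitudinal displacements, the time dependent part of the disorder, or dislocations. In (\ref{d2}) and (\ref{d3}) the weak disorder limit is taken before $\eta va/c\to0$. The prefactor of $f_c$ and the crossover to static pinning at small $v$ remain open.

In conclusion, the moving glass with Gaussian disorder has a transverse critical force at every velocity. At weak disorder or large velocity its logarithm is given exactly by the action (\ref{action}), and above this scale the lattice responds with its bare mobility.

\end{document}
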